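# From Vertices to Rates: Axion Couplings and Emission in Degenerate Nuclear Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study QCD axion bremsstrahlung in cold nuclear matter, accounting for every class of diagram that enters the rate. Within Landau Fermi-liquid theory, the leading $T^6$ emissivity is fixed, to all orders in the chiral expansion, by a dressed axion vertex and the on-shell quasiparticle amplitude. It is a sum of positive multipoles, and the leading one depends on a spin coupling $g$ and a tensor coupling $h$ for each nucleon. We calculate the dressed vertex completely through chiral order $\nu=3$ at arbitrary proton fraction, extending the $\Delta(1232)$-enhanced subset known so far. The tensor coupling radiates even when the nuclear force conserves spin. It gives a lower bound on the $nn\to nna$ rate that no value of $g$ can remove. For the KSVZ axion in neutron matter at saturation density we find $g_n=-0.06(6)$ and $h_n=-0.10(6)$. At central values, the neutron channel is at least four times larger than with the previous in-medium coupling, and the DFSZ axion has no neutron blind spot.

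## 1 Introduction

The cooling of isolated neutron stars (NSs) provides one of the strongest constraints on the QCD axion. The limits of Ref. [2], and their recent update [3], rest on the emissivity for $NN\to NNa$ first calculated by Iwamoto [4]. There each nucleon couples to the axion through a single number, and medium effects are modeled by rescaling the rate.

Following an estimate in Ref. [5], Springmann, Stadlbauer, Stelzl and Weiler [1] calculated the density dependence of the axion-nucleon vertex in chiral perturbation theory (ChPT). They found large changes near saturation density, $n_0=0.16\,\mathrm{fm}^{-3}$. As they point out, their calculation is partial in two respects. At order $\nu=3$ it keeps only the terms enhanced by the $\Delta(1232)$, and it covers two of the eleven classes of diagrams in the rate. Hot supernova matter has since been treated at next-to-leading order with an explicit $\Delta$ [6]. For cold matter, Ref. [1] remains the most complete result known to us.

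In this work, we remove both restrictions for degenerate matter. Our main tool is the smallness of the axion energy, $\omega\sim T\sim10^{-4}E_F$. It reduces all classes of diagrams to a dressed vertex $\Phi$ and the on-shell scattering amplitude. The part of $\Phi$ that dominates the rate is

$$\Phi^{(1)}=g\,\boldsymbol\sigma\cdot\hat q+h\left(\boldsymbol\sigma\cdot\hat p\;\hat p\cdot\hat q-\tfrac13\boldsymbol\sigma\cdot\hat q\right),\tag{1.1}$$

where $\hat p$ and $\hat q$ are the directions of the nucleon and the axion. We calculate $\Phi$ with all terms through $\nu=3$.

We find that the tensor coupling $h$ changes the picture for neutrons. A pure spin coupling can vanish by accident, as it nearly does for the KSVZ axion. A tensor coupling cannot be canceled by it. With the leading-order nuclear force at $n=n_0$, the squared neutron coupling in the standard emissivity is replaced by

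$$C_{\rm eff}^2\ \geq\ (g_n-0.071\,h_n)^2+0.094\,h_n^2 .\tag{1.2}$$

We also derive lower bounds that hold beyond this approximation to the force. They matter most where protons are superconducting, since neutron collisions are then the only unsuppressed source of nucleon bremsstrahlung.

Several ingredients are known. Soft axial radiation was related to the on-shell amplitude, with vacuum couplings, in Refs. [7, 8]. In-medium amplitudes and the Landau kinetic equation were used in Refs. [9, 10], with a pure spin coupling. That the quasiparticle spin is a tensor was stressed in Ref. [11]. Two-body axial currents were reduced to one-body operators in Ref. [12], and the soft-pion axial charge goes back to Ref. [13]. The $\Delta$-enhanced part of $h$ is contained in the full vertex of Ref. [1], whose quoted couplings are evaluated at $\hat p\cdot\hat q=1/3$. What we add is the complete vertex, its relation to the rate, and the lower bounds.

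Our results concern couplings and emissivities. We perform no cooling simulation and derive no new limit on the axion mass, and our expansion does not apply to supernovae.

In Sec. 2 we set up the effective theories and state the factorized rate. Section 3 contains the couplings, and Sec. 4 their implications for NS cooling. We conclude in Sec. 5. The rate, the loops and the spin traces are derived in Apps. A, B and C.

## 2 Axion Effective Theories in Dense Matter

### 2.1 From Axion Chiral Perturbation Theory ...

We use the two-flavor Lagrangian of Ref. [1]. The terms that contribute below are

$$\begin{aligned}\mathcal L={}&\bar N\Big[i\gamma\!\cdot\!D-m+\tfrac12\gamma\!\cdot\!(g_Au+g_0\hat u)\gamma_5+c_3\,u\!\cdot\!u+c_4[S^\mu,S^\nu]u_\mu u_\nu+c_9\,u\!\cdot\!\hat u+c_5\tilde\chi_+\Big]N\\&+\frac{\bar NN}{2f_\pi^2\Lambda_\chi}\,\bar N\,S\!\cdot\!(c_Du+\tilde c_D\hat u)\,N ,\end{aligned}\tag{2.1}$$

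together with the leading four-nucleon terms $C_S$ and $C_T$. With $b_\mu=\partial_\mu a/2f_a$, the building blocks are

$$\begin{gathered}u_\mu=-\frac{\tau^a\partial_\mu\pi^a}{f_\pi}+2c_{u-d}\tau^3b_\mu,\qquad \hat u_\mu=2c_{u+d}\,b_\mu,\qquad D_\mu\supset\frac{i\,c_{u-d}}{f_\pi}\epsilon^{3bc}\pi^b\tau^c\,b_\mu,\\ c_5\tilde\chi_+\supset-\lambda m_\pi^2\frac{a}{f_a}\frac{\pi^a\tau^a}{f_\pi},\qquad\lambda=\frac{4c_5m_um_d}{(m_u+m_d)^2}.\end{gathered}\tag{2.2}$$

The vacuum couplings are $C_N=g_0c_{u+d}+\tau_Ng_Ac_{u-d}$, with $\tau_p=-\tau_n=1$. For a soft, massless axion, vacuum loops only renormalize these constants, so we use their physical values. We write $\bar N$ for the other nucleon species and define

$$\delta C_N=C_N-C_{\bar N},\qquad G=\frac{g_A^2}{4f_\pi^2}.\tag{2.3}$$

As in Ref. [1], we count $1/m$ like $1/\Lambda_\chi$. Order $\nu\le3$ then comprises the tree level and all one-loop diagrams with at most one subleading insertion.

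### 2.2 ... to Axion Fermi-Liquid Theory

We assume that the matter is a homogeneous, unpolarized, normal Fermi liquid, invariant under parity and time reversal. We also assume that none of its collective modes moves exactly at the speed of light. We neglect electromagnetism and the axion mass. A species paired with a gap far above $T$ only renormalizes the constants of the low-energy theory. Nothing in this subsection relies on the chiral expansion.

The axion is odd under both parity and time reversal. The rotationally invariant one-body operators, $1$ and $\boldsymbol\sigma\cdot\hat p$, are both even under time reversal. Hence there is no one-body coupling without a derivative. With one derivative, an axion wave $a\propto e^{-i\omega(t-\hat q\cdot\mathbf x)}$ shifts the quasiparticle energy by $-i\omega\,(a/2f_a)\,U$, where

$$U=\hat q^i\Lambda^{ij}\sigma^j-\Lambda_0\,\boldsymbol\sigma\cdot\hat p\tag{2.4}$$

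and $\Lambda^{ij}$ is a combination of $\delta^{ij}$ and $\hat p^i\hat p^j$.

The wave also polarizes the medium. The dressed vertex $\Phi$, which includes the adjacent propagator, solves

$$(1-\mathbf v\cdot\hat q)\,\Phi=U+\mathcal F[\mathbf v\cdot\hat q\,\Phi],\qquad \mathcal F[X]=\sum_{N'}\int\!\frac{d^3k}{(2\pi)^3}\,\delta(\epsilon_k-\mu_{N'})\,{\rm tr}'\big[\mathsf f(\mathbf p,\mathbf k)X(\mathbf k)\big].\tag{2.5}$$

Here $\mathbf v$ is the Fermi velocity, $\mathsf f$ is the Landau interaction, and the trace is over the spin of $N'$.

In App. A we show that, as $T/E_F\to0$, the amplitude for $1+2\to3+4+a$ becomes

$$\mathcal M=\frac{i}{2f_a}\Big[(\Phi_3+\Phi_4)\,\mathcal T-\mathcal T\,(\Phi_1+\Phi_2)\Big]+\frac1{f_a}\,\partial_\theta\mathcal T .\tag{2.6}$$

The on-shell quasiparticle amplitude $\mathcal T$ is a matrix in spin space, and $\partial_\theta$ is its derivative with respect to a constant $\theta=a/f_a$.

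Equation (2.6) accounts for all the classes of diagrams listed in Ref. [1]. Vertex and propagator corrections are contained in $\Phi$, and corrections to the nuclear force in $\mathcal T$. Emission from inside the interaction is suppressed by $\omega$, except for $\partial_\theta\mathcal T$. The emissivity is

$$\dot\varepsilon_{NN'}=\frac{31\,\mathcal N}{15120\,\pi}\,m_N^{*2}m_{N'}^{*2}\,k_<\,T^6\,\overline{\|\mathcal M\|^2}.\tag{2.7}$$

Here $\|\mathcal M\|^2={\rm tr}\,\mathcal M^\dagger\mathcal M$, and $k_<$ is the smaller Fermi momentum. The symmetry factor $\mathcal N$ is $1/4$ for identical nucleons and $1$ otherwise. The bar averages over $\hat q$ and the collision geometry.

We now expand $\Phi$ in spherical harmonics of $\hat q$. Since $\mathcal T$ does not depend on $\hat q$, different multipoles do not interfere, and $\partial_\theta\mathcal T$ enters only the monopole. Rotational invariance and parity restrict the dipole to the form (1.1), which defines $g_N$ and $h_N$ to all orders. Its longitudinal and transverse eigenvalues are

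$$g_\parallel=g+\tfrac23h,\qquad g_\perp=g-\tfrac13h .$$

Writing $\Phi^{(1)}=\hat q^i\Phi^i$, we obtain

$$\dot\varepsilon_{NN'}\ \ge\ \dot\varepsilon^{(1)}_{NN'}=\frac{31\,\mathcal N}{181440\,\pi}\frac{m_N^{*2}m_{N'}^{*2}k_<T^6}{f_a^2}\,\overline{\mathcal S},\tag{2.8}$$

where

$$\mathcal S=\sum_i\|\mathcal C^i\|^2,\qquad \mathcal C^i=(\Phi_3^i+\Phi_4^i)\,\mathcal T-\mathcal T\,(\Phi^i_1+\Phi^i_2).\tag{2.9}$$

The other multipoles start at $\nu=1$ in the amplitude, and hence at $\nu=2$ in the rate.

## 3 Axion Couplings at Finite Density

### 3.1 The complete vertex

Consider a nucleon $N$ with momentum $\mathbf p$ and a nucleon $N'$ in the Fermi sea with momentum $\mathbf k$. We define

$$\mathbf l=\mathbf p-\mathbf k,\qquad l_0=\frac{p^2-k^2}{2m},\qquad\mathcal D=l^2+m_\pi^2,\qquad\xi=(C_N-C_{N'})\Big(1-\frac1{g_A^2}\Big).$$

The neutron-proton mass difference can be added to $l_0$, but it is numerically negligible. The isospin weight $\eta$ is $1$ for $N'=N$ and $2$ otherwise, and $\langle\cdot\rangle_{N'}$ averages over the Fermi sphere of $N'$. The subscripts $q$ and $\perp$ denote the components of a vector along and perpendicular to $\hat q$.

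The calculation in App. B gives, through $\nu=3$,

$$\Phi_N=\Phi^{\rm tree}_N+\frac{\Gamma^\pi_N+\hat q^i\,\delta\Lambda_N^{ij}\sigma^j}{1-p_q/m}.\tag{3.1}$$

The tree-level term follows from the Dirac vertex, with $v$ the free velocity,

$$\Phi^{\rm tree}_N=C_N\,\frac{(\hat p\cdot\hat q-v)\,\boldsymbol\sigma\cdot\hat p+\sqrt{1-v^2}\,(\sigma_q-\hat p\cdot\hat q\;\boldsymbol\sigma\cdot\hat p)}{1-v\,\hat p\cdot\hat q}.\tag{3.2}$$

To first order in $1/m$ it equals $\boldsymbol\sigma\cdot\boldsymbol\phi_p$, with $\boldsymbol\phi_p=C_N(\hat q-\mathbf p_\perp/m)$. Likewise, we set $\boldsymbol\phi_k=C_{N'}(\hat q-\mathbf k_\perp/m)$.

The loops built from the leading Lagrangian and its $1/m$ corrections sum to

$$\Gamma^\pi_N=G\sum_{N'}\eta\,n_{N'}\left\langle\frac{\boldsymbol\phi_p\!\cdot\!\mathbf l\;\sigma_q-C_N\,\boldsymbol\sigma\!\cdot\!\mathbf l}{\mathcal D}-\frac{(l_q-l_0)K}{\mathcal D^2}+\frac{\xi}{\mathcal D}\Big[\Big(1-\frac{p_q}m\Big)\boldsymbol\sigma\!\cdot\!\mathbf l+\frac{l^2\sigma_q}{2m}\Big]\right\rangle_{N'},\tag{3.3}$$

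where

$$K=l^2\,\boldsymbol\sigma\cdot(\boldsymbol\phi_p+\boldsymbol\phi_k)-2\,\boldsymbol\phi_k\cdot\mathbf l\;\boldsymbol\sigma\cdot\mathbf l .$$

The loops with $C_S$ and $C_T$ cancel at this order. The subleading operators give

$$\begin{aligned}f_\pi^2\,\delta\Lambda^{ij}_N={}&n_N\kappa_N\Big\langle\frac{l^il^j}{\mathcal D}\Big\rangle_N+n_{\bar N}\Big\langle\frac{c_4\,\delta C_N(l^il^j-l^2\delta^{ij})+2g_Ac_9c_{u+d}\,l^il^j}{\mathcal D}\Big\rangle_{\bar N}\\&+\frac{n_{\bar N}}{2\Lambda_\chi}\big(\tau_Nc_Dc_{u-d}+\tilde c_Dc_{u+d}\big)\delta^{ij}\\&+g_A\lambda\Big[(n_N-n_{\bar N})\delta^{ij}-\frac{m_\pi^2}2\sum_{N'}\eta\,n_{N'}\Big\langle\frac{\delta^{ij}}{\mathcal D}-\frac{2l^il^j}{\mathcal D^2}\Big\rangle_{N'}\Big],\end{aligned}\tag{3.4}$$

with

$$\kappa_N=c_3\,\delta C_N+g_Ac_9c_{u+d}.\tag{3.5}$$

Equations (3.1)–(3.4) hold for any proton fraction. In App. B.4 we recover the analytic result of Ref. [1] from the corresponding subset of terms.

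Note that the $\nu=2$ density corrections are even in $\hat q$. They feed the monopole and the quadrupole, and do not shift $g$ or $h$. Density loops first enter the dipole couplings at $\nu=3$.

### 3.2 Results

In pure neutron matter, the contact terms $c_D$ and $\tilde c_D$ drop out of the neutron couplings. We find

$$\begin{aligned}g_n&=C_n\Big[1-\frac{k_F^2}{3m^2}-\frac{Gn}m(X-X')\Big]+\frac n{f_\pi^2}\Big[\frac{\kappa_nI_1}{3}+g_A\lambda\Big(1-\frac Z2\Big)\Big],\\ h_n&=C_n\Big[-\frac{k_F^2}{10m^2}-\frac{Gn}m(Y-Y')\Big]+\frac n{f_\pi^2}\Big[\kappa_nJ+3g_A\lambda\,r^2R_2\Big].\end{aligned}\tag{3.6}$$

The functions of $r=m_\pi/2k_F$ that appear here are given in closed form in App. B.3.

For numerical values we use $g_A=1.2754$, $g_0=0.44$, $f_\pi=92.1$ MeV, $m_\pi=138$ MeV and $m=939$ MeV. We take $m_u/m_d=0.474$ and $c_5=-0.09\,\mathrm{GeV}^{-1}$ from Ref. [14]. At $n=n_0$,

$$g_n=0.940\,C_n+0.0412\,\frac{\kappa_n}{\mathrm{GeV}^{-1}}-0.014,\qquad h_n=0.007\,C_n+0.0649\,\frac{\kappa_n}{\mathrm{GeV}^{-1}}-0.001 .\tag{3.7}$$

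The tensor coupling is thus set almost entirely by $\kappa_n$, which is dominated by the isovector axion coupling.

The constants $c_3$ and $c_4$ enter through a tree-level pion-nucleon vertex. We therefore use the values matched at that order, $c_3=-3.61\,\mathrm{GeV}^{-1}$ and $c_4=2.17\,\mathrm{GeV}^{-1}$ [15]. For the remaining constants we assume $c_9=0\pm0.7\,\mathrm{GeV}^{-1}$ and $c_D,\tilde c_D=0\pm1$, with $\Lambda_\chi=700$ MeV.

We estimate the truncation error as $k_F/\Lambda_\chi$ times the $\nu=3$ correction, and add all errors in quadrature. Using the value $c_3=-5.32\,\mathrm{GeV}^{-1}$ of Ref. [1] instead would increase $|h_n|$ at $n_0$ by one truncation error.

This estimate omits the fact that reducible two-loop diagrams, formally of order $\nu=4$, are enhanced by the nucleon mass. In neutron matter two features limit their effect. Dressing the one-body current gives terms proportional to $C_n$. Moreover, the two-body current behind $\kappa_n$ is proportional to $\boldsymbol\sigma_1+\boldsymbol\sigma_2$, so it is not distorted by the strong $^1S_0$ interaction of the pair.

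#### KSVZ axion

We take $C_p=-0.423(54)$ and $C_n=0.020(54)$ from Ref. [1] and treat the errors as uncorrelated. The results are shown in Table 1.

| Matter | $g_n$ | $h_n$ | $g_p$ | $h_p$ |
|---|---|---|---|---|
| Neutron, $n_0/2$ | $-0.018\pm0.05$ | $-0.050\pm0.024$ | $-0.382\pm0.06$ | $0$ |
| Neutron, $n_0$ | $-0.061\pm0.06$ | $-0.104\pm0.06$ | $-0.331\pm0.09$ | $0$ |
| Symmetric, $n_0$ | $-0.047\pm0.06$ | $-0.028\pm0.04$ | $-0.333\pm0.06$ | $0.019\pm0.04$ |

*Table 1: KSVZ dipole couplings. In neutron matter the proton is taken at rest.*

In neutron matter at $n_0$, Ref. [1] quotes $\mathcal A_{an}=-0.031(86)$. The $\nu=3$ part of that form factor corresponds to $g_\perp$, which is only one of two eigenvalues. The other is five times larger, $g_\parallel=-0.13$ against $g_\perp=-0.026$. With our error estimate, $h_n$ differs from zero by about two standard deviations.

#### DFSZ axion

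With $C_p=-0.565+0.425\sin^2\beta$ and $C_n=0.300-0.425\sin^2\beta$ [1], the central values in neutron matter at $n_0$ are

$$g_n=0.139-0.273\sin^2\beta,\qquad h_n=-0.201+0.196\sin^2\beta .\tag{3.8}$$

The two couplings do not vanish at the same $\beta$.

## 4 Implications for Neutron Star Cooling

### 4.1 Lower bounds on neutron bremsstrahlung

A pure spin coupling gives no dipole radiation if the force conserves spin. We now show that a tensor coupling behaves differently. The bounds in this subsection use only Eq. (2.8), so they hold at any density at which neutrons form a normal Fermi liquid. We drop the index $n$ on $g$ and $h$.

**Arbitrary amplitude.** On leg $a$, the dipole vertex has eigenvalues $\pm\rho_a$, with

$$\rho_a^2=g_\perp^2\,\hat q^2+(g_\parallel^2-g_\perp^2)(\hat p_a\cdot\hat q)^2 .$$

In the eigenbases of the incoming and outgoing vertices, each element of $\hat q^i\mathcal C^i$ is an element of $\mathcal T$ times a difference of eigenvalues. Therefore

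$$\|\hat q^i\mathcal C^i\|\ \ge\ \|\mathcal T\|\,\min_{\pm}\big|\rho_1\pm\rho_2\pm\rho_3\pm\rho_4\big| .\tag{4.1}$$

This bounds the emission by the unpolarized collision probability.

Suppose that $g_\perp\neq0$ and $g_\parallel^2\ne g_\perp^2$, and that no two of the momenta are collinear. As a function of complex $\hat q$, each $\rho_a$ then has a branch locus that the other three do not share. No signed sum can vanish identically, so the minimum is positive for almost all $\hat q$.

For $h\neq0$, every nonzero amplitude therefore radiates at order $T^6$, except possibly when $g=h/3$ or $g=-h/6$. The next bound is uniform in $g$ and covers these two points.

**Amplitudes that conserve $\mathbf S^2$.** Let $\mathbf S$ be the total spin of the pair. Its square is conserved by any Galilean-invariant two-body force between neutrons, iterated to all orders with or without Pauli blocking. Particle-hole screening can violate this condition [16].

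The two momentum transfers and the total momentum are mutually orthogonal. Choosing them as axes, we have

$$\hat p_{1,2}=z\hat z\pm\mathbf e,\qquad\hat p_{3,4}=z\hat z\pm\mathbf e',\qquad\mathbf e=(-x,y,0),\qquad\mathbf e'=(x,y,0),\tag{4.2}$$

with $(x,y,z)$ uniformly distributed on the unit sphere. We use the singlet $|0\rangle$ and the Cartesian triplet states $|x\rangle,|y\rangle,|z\rangle$.

A rotation by $\pi$ about $\hat z$, combined with the exchange of the two neutrons, is a symmetry of $\mathcal T$. Only $|z\rangle$ is even under it. Hence both $|0\rangle$ and $|z\rangle$ are eigenstates of $\mathcal T$, with eigenvalues $t_0$ and $t_z$. From Eq. (C.1), for $i=x,y$,

$$\langle z|\mathcal C^i|0\rangle=2hz\,(e'^it_0-e^it_z),\qquad\langle0|\mathcal C^i|z\rangle=2hz\,(e'^it_z-e^it_0).\tag{4.3}$$

The spin coupling is absent because $\mathbf S$ does not connect singlets and triplets. To remove $t_z$ as well, we keep the component of the first vector perpendicular to $\mathbf e$ and that of the second perpendicular to $\mathbf e'$. Each has squared magnitude $4h^2z^2(1-z^2)\sin^2\varphi\,|t_0|^2$, where $\varphi$ is the scattering angle between $\mathbf e$ and $\mathbf e'$. It follows that

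$$\dot\varepsilon_{nn}\ \ge\ \frac{31}{90720\,\pi}\,\frac{m_n^{*4}k_FT^6}{f_a^2}\;h^2\;\overline{z^2(1-z^2)\sin^2\varphi\;|t_0|^2}\,.\tag{4.4}$$

Singlet scattering alone thus guarantees emission. The bound is independent of $g$, of all triplet amplitudes, of the other multipoles and of $\partial_\theta\mathcal T$.

### 4.2 Emissivity with the leading-order force

To compare with the literature, we now take $\mathcal T$ to be one-pion exchange plus contact terms. This overestimates the absolute rate for a spin coupling by a factor of about four [7], so we use it only for comparisons at fixed force. For two neutrons,

$$\dot\varepsilon^{(1)}_{nn}=\frac{31}{3780\,\pi}\,\frac{G^2m_n^{*4}k_FT^6}{f_a^2}\,F(r)\,C_{\rm eff}^2 .\tag{4.5}$$

For $h=0$ one has $C_{\rm eff}=g$, and this is the standard result [4]. The function $F$ is given in App. C. There we also show that, for any value of the contact terms,

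$$C_{\rm eff}^2\ \ge\ \begin{cases}g_n^2+h_n^2/9,&m_\pi=0,\\ (g_n-0.071\,h_n)^2+0.094\,h_n^2,&n=n_0 .\end{cases}\tag{4.6}$$

For the KSVZ axion at $n_0$, the central values give $C_{\rm eff}\ge0.062$. The rate is at least four times that obtained by inserting $\mathcal A_{an}$ of Ref. [1] in the standard formula. It is about ten times the rate with the vacuum coupling. Whatever the value of $g_n$,

$$C_{\rm eff}\ \ge\ 0.31\,|h_n|=0.032(18).\qquad\text{(KSVZ)}\tag{4.7}$$

For the DFSZ axion, minimizing over $\beta$ in Eq. (3.8) gives $C_{\rm eff}\ge0.029$ at central values.

If the protons are unpaired, neutron-proton collisions also contribute. At leading order in $k_p/k_n$, and neglecting $C_T$, we find

$$\dot\varepsilon^{(1)}_{np}=\frac{31}{11340\,\pi}\frac{G^2m_n^{*2}m_p^{*2}k_pT^6}{f_a^2}\Big[2E^2(g_\perp+g_p)^2+W_1\big(g_\parallel^2+g_\perp^2+2g_p^2\big)-4W_2\,g_ph_n\Big].\tag{4.8}$$

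Here $g_\parallel$ and $g_\perp$ refer to the neutron, and $E$, $W_1$ and $W_2$ are given in App. C.

As an example, take $n=n_0$, a proton fraction of 5%, equal effective masses and the neutron-matter couplings of Table 1. The bracket is then $0.37$, compared with $0.34$ for the form factors $\mathcal A$ of Ref. [1]. The sum of the two channels increases by about 13%, well within the uncertainties. At this density and with this force, the complete couplings thus support the estimate of Ref. [1] for unpaired protons.

The important change is for superconducting protons. Then Eq. (4.8) is exponentially suppressed, and the bremsstrahlung luminosity comes from Eq. (4.5). With a single coupling compatible with zero, no minimum KSVZ luminosity could be inferred. Equations (4.4) and (4.7) supply one wherever the neutrons are unpaired and $h_n\neq0$.

## 5 Conclusions

We have shown that the $T^6$ axion emissivity of a normal Fermi liquid is determined by a dressed vertex and the on-shell amplitude, together with its $\theta$-dependence. This fixes the role of the diagrams left open in Ref. [1]. The leading multipole involves two couplings per nucleon, and we calculated the vertex completely through $\nu=3$ at arbitrary proton fraction.

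The tensor coupling has no counterpart in the emissivities used in cooling simulations. It sets a floor on neutron bremsstrahlung that the spin coupling cannot cancel. In neutron matter it is controlled by the single combination $\kappa_n$, and the leading uncertainties are the truncation of the chiral expansion and the unknown constant $c_9$.

Three tasks remain: the two-loop corrections to $\Phi$, the evaluation of Eq. (2.7) with a realistic in-medium amplitude, and a cooling simulation with the resulting emissivities. The last of these is needed to turn our results into a limit on $f_a$.

## A Cooling rates at finite density

We count powers of $\omega\sim T$. In the effective theory of a Fermi surface, loops renormalize the constants up to terms suppressed by $\omega/E_F$, with two exceptions [17]:

1. Loops near forward or back-to-back kinematics are unsuppressed. This happens only in a part of the collision phase space that shrinks to zero with $T$.
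2. Particle-hole loops that carry only the axion momentum are unsuppressed everywhere. They are summed by the collisionless kinetic equation [18].

Let $\delta\epsilon=-i\omega(a/2f_a)\Gamma$ be the total shift of the quasiparticle energy. The kinetic equation gives

$$\delta n=\delta(\epsilon-\mu)\,\frac{\mathbf v\cdot\hat q}{1-\mathbf v\cdot\hat q}\,\delta\epsilon .$$

Adding the Landau interaction with $\delta n$ to the bare shift yields Eq. (2.5) for $\Phi=\Gamma/(1-\mathbf v\cdot\hat q)$.

Now attach an absorbed axion to an external leg of a collision. The adjacent propagator is $\pm1/[\omega(1-\mathbf v\cdot\hat q)]$, with the upper sign for an incoming leg. It contains no occupation factor, because its particle and hole parts add up. The quasiparticle width is of order $T^2/E_F\ll\omega$, so multiple scattering is negligible.

Each leg therefore contributes $\mp i\Phi/2f_a$ times $\mathcal T$, which is of order $\omega^0$. For emission, both the vertex and the propagator change sign, and the result is the same.

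A four-nucleon vertex with a derivative on the axion has no adjacent pole and is of order $\omega$. The vertex without a derivative is $(a/f_a)\,\partial_\theta\mathcal T$ by definition. This gives Eq. (2.6).

The emissivity is

$$\dot\varepsilon=\mathcal N\!\int\!\frac{d^3q}{2(2\pi)^3}\prod_{a=1}^4\frac{d^3p_a}{(2\pi)^3}\,(2\pi)^4\delta^{(4)}(p_1+p_2-p_3-p_4-q)\,\|\mathcal M\|^2f_1f_2(1-f_3)(1-f_4).$$

The four nucleon energy integrals give $\omega(\omega^2+4\pi^2T^2)/[6(e^{\omega/T}-1)]$. Its integral against $\omega^2d\omega/4\pi^2$ is $31\pi^4T^6/1890$.

At momentum transfer $Q$, each nucleon line contributes $2\pi m^{*2}/Q$ times an azimuthal average. Integrating over $d^3Q$ for $Q<2k_<$ gives $32\pi^3m_N^{*2}m_{N'}^{*2}k_<$, with a measure uniform in $Q$ and in the relative azimuth. Multiplying by $(2\pi)^{-8}$ gives Eq. (2.7).

## B Explicit loop calculations

We abbreviate $C=C_N$ and $C'=C_{N'}$, and write $\int_k=\frac12n_{N'}\langle\cdot\rangle_{N'}$.

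### B.1 Constant axial field

The vertex $U$ follows from the energy shift in a constant field $b_\mu$ at fixed occupation numbers. It is minus that shift, with $\mathbf b\to\hat q$ and $b_0\to-1$, where $\mathbf b=\nabla a/2f_a$.

The spinors obey $(\gamma\cdot p-m+C\,\gamma\cdot b\,\gamma_5)\psi_p=0$, and we normalize them to $\psi^\dagger\psi=1$. To the required order, the lower component is obtained from the upper one by applying

$$\frac1{2m}\Big[\boldsymbol\sigma\cdot\mathbf p-Cb_0-\frac{iC}m\boldsymbol\sigma\cdot(\mathbf b\times\mathbf p)\Big].$$

We write the vertex at which $N'$ absorbs a pion and becomes $N$ as $-iW^b/2f_\pi$, with $W^b=g_A\tau^bw$. Including the term from $D_\mu$ and using the Dirac equation,

$$w=\bar\psi_p\Big[-\gamma\cdot l\,\gamma_5-\frac{C-C'}{g_A^2}\,\gamma\cdot b\Big]\psi_k=\bar\psi_p\big[-2m\gamma_5+\xi\,\gamma\cdot b\big]\psi_k .$$

Expanding in $1/m$ gives

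$$w=\boldsymbol\sigma\cdot\mathbf l-\frac{C-C'}{g_A^2}b_0+\frac{\xi}{2m}\mathbf b\cdot(\mathbf p+\mathbf k)+\frac im\boldsymbol\sigma\cdot(\mathbf b\times\mathbf V),\qquad\mathbf V=C\mathbf p+C'\mathbf k-\frac\xi2\mathbf l .\tag{B.1}$$

The exchange self-energy is

$$\Sigma=G\sum_{N'}\eta\int_k\frac{ww^\dagger}{\mathcal D-l_0^2}.$$

The field also shifts $l_0$, by $-C\,\mathbf b\cdot\boldsymbol\sigma$ on the external spin and by $+C'\,\mathbf b\cdot\boldsymbol\sigma$ on the internal one. The terms linear in $b_\mu$ give

$$\begin{aligned}\delta U^\pi=-G\sum_{N'}\eta\int_k\Big\{&\frac{2(C-C'-\xi)\,\boldsymbol\sigma\cdot\mathbf l}{\mathcal D}+\frac{\xi(p_q+k_q)\,\boldsymbol\sigma\cdot\mathbf l+2\,\mathbf V\cdot\mathbf l\,\sigma_q-2l_q\,\boldsymbol\sigma\cdot\mathbf V}{m\mathcal D}\\&+\frac{2l_0}{\mathcal D^2}\big[2C'l_q\,\boldsymbol\sigma\cdot\mathbf l-(C+C')l^2\sigma_q\big]\Big\}.\end{aligned}\tag{B.2}$$

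The first term is the soft-pion axial charge of Ref. [13].

The subleading operators add to the pion vertex

$$\delta W^b=-\big(8c_3c_{u-d}\delta^{b3}+4c_9c_{u+d}\tau^b\big)\,\mathbf b\cdot\mathbf l-4c_4c_{u-d}\,\epsilon^{3bc}\tau^c\,\boldsymbol\sigma\cdot(\mathbf b\times\mathbf l).$$

We insert this in

$$\Sigma=\frac1{4f_\pi^2}\int\!\frac{d^3k}{(2\pi)^3}\frac{W^b\,\hat n_k\,W^{b\dagger}}{\mathcal D},$$

where $\hat n_k$ is the occupation matrix in isospin. On species $N$, we have $\tau^b\hat n\tau^b=\hat n_N+2\hat n_{\bar N}$ and $\epsilon^{3bc}\tau^b\hat n\tau^c=2i\tau_N\hat n_{\bar N}$. This gives the first line of Eq. (3.4).

For the four-nucleon operators $c_D$ and $\tilde c_D$, the direct term is proportional to $n_N+n_{\bar N}$ and the exchange term to $-n_N$. Their sum is the second line.

The $c_5$ vertex contributes in two ways. First, it sources a neutral pion field,

$$\pi^0=-\frac{\lambda\,(n_p-n_n)\,a}{f_\pi f_a},$$

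which is the in-medium mixing of Ref. [5]. Second, it adds $-2i\lambda m_\pi^2(a/f_a)\tau^b$ to $W^b$. The two exchange diagrams with this vertex have opposite signs, and their pion momenta differ by $\mathbf q$. To first order in $\mathbf q$ they give

$$\delta\Lambda^{ij}=-\frac{g_A\lambda m_\pi^2}{f_\pi^2}\sum_{N'}\eta\int_k\frac{\partial}{\partial l^i}\frac{l^j}{\mathcal D}.$$

Together these form the last line of Eq. (3.4).

No other diagram contributes. The operators $c_2$ and $c_8$ of Ref. [1], and the time components of $c_3$ and $c_9$, carry a factor $l_0$ and start at $\nu=4$. The operator $c_1$ has no axion-pion vertex in the basis without mass mixing. All remaining sources of a $\pi^0$ with the axion momentum are of order $\omega^2$.

### B.2 Polarization of the medium

To first order in the interaction, Eq. (2.5) reads

$$(1-p_q/m)\,\delta\Phi=\delta U+\delta\mathbf v\cdot\hat q\;\boldsymbol\sigma\cdot\boldsymbol\phi_p+\mathcal F[\mathbf v\cdot\hat q\;\boldsymbol\sigma\cdot\boldsymbol\phi_k].$$

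Since $\delta(\epsilon_k-\mu)\,\mathbf v=-\nabla_k\hat n_k$, we can integrate the last term by parts. The result simplifies because $\hat q\cdot\nabla_k\boldsymbol\phi_k=0$. In particular, the contact interactions, which are independent of momentum, contribute nothing.

For pion exchange, ${\rm tr}'[\mathsf fX]=G\eta\,(\boldsymbol\sigma\cdot\mathbf l)X(\boldsymbol\sigma\cdot\mathbf l)/\mathcal D$. The last two terms then combine into

$$G\sum_{N'}\eta\int_k\hat q\cdot\nabla_l\frac K{\mathcal D}=G\sum_{N'}\eta\int_k\Big\{\frac{2l_q\,\boldsymbol\sigma\cdot(\boldsymbol\phi_p+\boldsymbol\phi_k)-2C'\boldsymbol\sigma\cdot\mathbf l-2\,\boldsymbol\phi_k\cdot\mathbf l\,\sigma_q}{\mathcal D}-\frac{2l_qK}{\mathcal D^2}\Big\},\tag{B.3}$$

where the derivative is taken at fixed $\boldsymbol\phi_p$ and $\boldsymbol\phi_k$.

Adding Eqs. (B.2) and (B.3), the numerator of $1/\mathcal D$ becomes

$$2Cl_q\sigma_q-2(C-\xi)\,\boldsymbol\sigma\cdot\mathbf l+\frac1m\big[-2C\,\mathbf p_\perp\cdot\mathbf l\,\sigma_q-2\xi p_q\,\boldsymbol\sigma\cdot\mathbf l+\xi l^2\sigma_q\big].$$

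The numerator of $1/\mathcal D^2$ becomes $-2(l_q-l_0)K$. This is Eq. (3.3).

### B.3 Dipole projection and useful integrals

The dipole of $\Phi^{\rm tree}$ is $g=C(1-v^2/3)$ and $h=-Cv^2/10$. For $\delta\Lambda^{ij}$, the trace gives $3g$ and the traceless part gives $h$.

The part of $\Gamma^\pi/(1-p_q/m)$ that is odd in $\hat q$ is

$$-\frac Gm\sum_{N'}\eta\,n_{N'}\Big\langle C\,\frac{p_q\,\boldsymbol\sigma\cdot\mathbf l+(\mathbf p\cdot\mathbf l-2p_ql_q)\sigma_q}{\mathcal D}+\frac{l^2}{\mathcal D^2}\,\boldsymbol\sigma\cdot\big[C\,\mathbf B_p+C'(1-2\hat l\hat l)\mathbf B_k\big]-\frac{\xi l^2\sigma_q}{2\mathcal D}\Big\rangle .$$

Here $\mathbf B_k=(p_ql_q-ml_0)\hat q-l_q\mathbf k_\perp$, and $\mathbf B_p$ has $\mathbf p_\perp$ in place of $\mathbf k_\perp$. We project on the dipole with $\hat q^a\hat q^b\hat q^c\to(\delta^{ab}\hat q^c+\delta^{ac}\hat q^b+\delta^{bc}\hat q^a)/5$ and find

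$$\delta g=-\frac Gm\sum_{N'}\eta\,n_{N'}\Big(CX-C'X'-\frac\xi2I_1\Big),\qquad\delta h=-\frac Gm\sum_{N'}\eta\,n_{N'}\big(CY-C'Y'\big).\tag{B.4}$$

With the Legendre polynomial $P_2=P_2(\hat l\cdot\hat p)$, the averages are

$$\begin{aligned}X&=\Big\langle\frac{\frac23m_\pi^2\,\mathbf p\cdot\mathbf l+\frac12l^4}{\mathcal D^2}\Big\rangle,&X'&=\Big\langle\frac{l^2(\frac2{15}\mathbf p\cdot\mathbf l+\frac1{10}l^2)}{\mathcal D^2}\Big\rangle,\\Y&=\Big\langle\frac{m_\pi^2\,\mathbf p\cdot\mathbf l}{5\mathcal D^2}\Big\rangle,&Y'&=\Big\langle\frac{l^2[\mathbf p\cdot\mathbf l-\frac65(2\mathbf p\cdot\mathbf l-l^2)P_2]}{\mathcal D^2}\Big\rangle .\end{aligned}$$

We also need $I_1=\langle l^2/\mathcal D\rangle$, $I_2=\langle l^4/\mathcal D^2\rangle$ and $J=\langle l^2P_2/\mathcal D\rangle$. The trace of the $c_5$ exchange term involves $Z=1-\frac53I_1+\frac23I_2$.

For $p=k_F$, set $l=2k_Fs$. The average becomes $12\int_0^1s^2ds\int_s^1d(\hat l\cdot\hat p)$. With $A=\arctan(1/r)$ and $L=\ln(1+r^{-2})$,

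$$\begin{aligned}I_1&=1-6r^2+12r^3A-6r^4L,&R_1&=(1+2r^2)L-2,\\I_2&=1-12r^2+30r^3A-18r^4L,&R_2&=\tfrac12+3r^2-r^2(2+3r^2)L,\\J&=\tfrac12-\tfrac32r^2-3r^4+3r^4(1+r^2)L,\quad&R_3&=\tfrac16-r^2-4r^4+r^4(3+4r^2)L .\end{aligned}$$

In terms of these functions,

$$X=r^2R_1+\tfrac12I_2,\qquad X'=\tfrac15R_2+\tfrac1{10}I_2,\qquad Y=\tfrac3{10}r^2R_1,\qquad Y'=\tfrac3{10}(2R_2+3R_3),$$

and $m_\pi^2\langle l^2P_2/\mathcal D^2\rangle=3r^2R_2$. In neutron matter at $n_0$ one has $r=0.208$, and

$$(I_1,J,X,X',Y,Y',Z)=(0.852,\ 0.448,\ 0.434,\ 0.141,\ 0.019,\ 0.323,\ 0.075).$$

For $p=0$, the tensor coupling vanishes, $X=I_2/2$ and $X'=I_2/10$. With $\zeta=m_\pi/k_F$,

$$I_1=1-3\zeta^2+3\zeta^3\arctan\frac1\zeta,\qquad I_2=1-6\zeta^2+\frac{15}2\zeta^3\arctan\frac1\zeta-\frac{3\zeta^4}{2(1+\zeta^2)} .$$

### B.4 Comparison with the known vertex

Take symmetric matter with $m_\pi=0$, and let $\chi=\hat p\cdot\hat q$ and $\hat c_N=C_N+2C_{\bar N}$. Keep only the term with $\mathcal F$, the first term of Eq. (B.2), and the terms with $c_3$ and $c_4$. In units of $k_F^2/(4\pi f_\pi)^2$, the correction to the vertex is

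$$\begin{aligned}&\Big[-\frac{g_A^2\hat c_N}{3}\chi+\frac89\,\delta C_N\,k_F(c_3-5c_4)\Big]\sigma_q\\&+\Big[\frac{g_A^2\hat c_N}3(\chi^2-2)-2\,\delta C_N+\frac83\,\delta C_N\,k_F(c_3+c_4)\chi\Big]\boldsymbol\sigma\cdot\hat p .\end{aligned}$$

Setting $\chi=1/3$ and $\delta C_N=2\tau_Ng_Ac_{u-d}$ reproduces all five terms of the simplified vertex in Sec. 3.2.1 of Ref. [1], including the coefficients $-1/9$ and $-17/27$.

## C Spin traces

In the frame (4.2), the incoming dipole vertex for two neutrons is

$$\Phi^i_1+\Phi^i_2=2\big[g_\perp\delta^{ij}+h(z^2\hat z^i\hat z^j+e^ie^j)\big]S^j+hz\,(\hat z^ie^j+e^i\hat z^j)(\sigma_1-\sigma_2)^j .\tag{C.1}$$

The outgoing one follows from $\mathbf e\to\mathbf e'$. We use $\langle k|S^j|l\rangle=-i\epsilon_{jkl}$ and $(\sigma_1-\sigma_2)^j|0\rangle=2|j\rangle$. For a real diagonal amplitude with eigenvalues $t_0,t_x,t_y,t_z$, this gives

$$\begin{aligned}\frac{\mathcal S}8={}&(g_\perp+hx^2)^2(t_y-t_z)^2+(g_\perp+hy^2)^2(t_x-t_z)^2+(g_\perp+hz^2)^2(t_x-t_y)^2\\&+h^2x^2y^2\big[(t_x+t_z)^2+(t_y+t_z)^2\big]\\&+h^2z^2\big\{x^2[(t_0+t_x)^2+(t_0+t_z)^2]+y^2[(t_0-t_y)^2+(t_0-t_z)^2]\big\}.\end{aligned}\tag{C.2}$$

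Antisymmetrized pion exchange is diagonal, with

$$t_x=-t_y=G(d_x+d_y),\qquad t_z=G(d_y-d_x),\qquad d_x=\frac{x^2}{x^2+r^2},\quad d_y=\frac{y^2}{y^2+r^2}.$$

The contact terms change only $t_0$. Dropping the last line of Eq. (C.2), which is nonnegative, we obtain

$$\overline{\mathcal S}\ \ge\ 32G^2\big(a_0g_\perp^2+2a_1g_\perp h+a_2h^2\big).$$

The coefficients are

$$a_0=4\alpha_0+2\gamma_0\equiv6F,\qquad a_1=2(\alpha_0-\alpha_1)+2\gamma_1,\qquad a_2=\tfrac32\alpha_0-2\alpha_1+\tfrac12\alpha_2+2\gamma_2,$$

in terms of the elementary integrals

$$\alpha_j=\int_0^1dx\,x^{2j}d_x^2,\qquad\gamma_j=\overline{z^{2j}d_xd_y}=\int_0^1dz\,z^{2j}\Big[1-\frac{2r\sqrt{1-z^2+r^2}}{1-z^2+2r^2}\Big].$$

In particular,

$$F=1-\tfrac53rA+\frac{r^2}{3(1+r^2)}+\frac{2r^2}{3\sqrt{1+2r^2}}\arctan\frac1{\sqrt{1+2r^2}},$$

in agreement with Ref. [10].

For $m_\pi=0$ we find $(a_0,a_1,a_2)=(6,2,4/3)$. For $r=0.208$ we find $\alpha_j=(0.5943,\,0.2765,\,0.1749)$ and $\gamma_j=(0.4950,\,0.1245,\,0.0608)$, so that $(a_0,a_1,a_2)=(3.367,\,0.885,\,0.547)$. Completing the square in $C_{\rm eff}^2=\overline{\mathcal S}/(32G^2a_0)$ gives Eq. (4.6).

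For neutron-proton scattering with $k_p\ll k_n$, the neutron keeps its direction $\hat y$ and the momentum transfer is $Q\hat x$. Up to a spin-independent term, pion exchange gives

$$\mathcal T=G\big[(d-E)\sigma_1^x\sigma_2^x+E\sigma_1^y\sigma_2^y-E\sigma_1^z\sigma_2^z\big],\qquad d=\frac{Q^2}{Q^2+m_\pi^2},\qquad E=\frac{k_n^2}{k_n^2+m_\pi^2}.$$

For any $\mathcal T=\sum_jw_j\sigma_1^j\sigma_2^j$, with $(j,k,l)$ cyclic,

$$\|[g_j\sigma_1^j+g_p\sigma_2^j,\mathcal T]\|^2=16\big[(g_jw_k-g_pw_l)^2+(g_jw_l-g_pw_k)^2\big].$$

Summing over $j$ with $g_j=(g_\perp,g_\parallel,g_\perp)$ gives Eq. (4.8), with

$$W_1=E^2+\overline{(d-E)^2},\qquad W_2=E\,(E-\bar d),$$

where the average is uniform over $0<Q<2k_p$. For the example of Sec. 4.2, $(E,W_1,W_2)=(0.852,\,0.991,\,0.383)$.
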